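\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ppi}{\boldsymbol{\pi}}
\newcommand{\rrho}{\boldsymbol{\rho}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\poly}{poly}

\title{Inference from Auction Prices in Matroid Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The per-unit prices charged by a dominant-strategy mechanism can reveal the values of its agents even when the bids are hidden. Hartline, Johnsen, Nekipelov, and Wang proved that they do when a single item is allocated in proportion to weights. This paper determines the full range of their theorem. In a downward-closed environment, prices identify values for all strictly increasing weight functions if and only if the environment is a matroid, and the same equivalence holds for exponential weights alone. More generally, for any base measure on the outcomes, identification for all weights is equivalent to log-concavity of the generating polynomial of the losing sets. In all of these identified cases the prices can be inverted to precision $\eps$, from evaluations of the allocation rule, in time polynomial in the number of agents, the logarithm of the range of the weights, and $\ln 1/\eps$. If a matroid is given only by an independence oracle, the dependence on precision is $\eps^{-2}$ up to logarithmic factors, and this is optimal.
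\end{abstract}

\section{Introduction}
\label{s:intro}

Inference in auctions usually starts from the bids \citep[e.g.,][]{GPV}. \citet{HJNW} asked what an analyst can learn who knows the rules of a truthful mechanism but sees only the price that each agent pays per unit of allocation. The payment identity of \citet{Mye} maps profiles of values to profiles of prices, and the analyst must invert this map. This paper solves the problem for proportional weights allocations under general feasibility constraints. For example, suppose that $k$ identical units are sold, and that each set of $k$ winners is drawn with probability proportional to the product of its members' weights. We prove that the prices determine the values and that the inverse can be computed efficiently.

The closest earlier work is that of \citet{HJNW}. Their main theorem states that prices identify values for a \emph{single item} and positive, strictly increasing, continuously differentiable weight functions. They prove it by showing that the Jacobian of the price function has positive principal minors and applying the theorem of \citet{GN}, and they compute the inverse by binary search on the sum of the weights. Both steps use the fact that, for one item, all of an agent's opponents affect her price in the same way. For exponential weights they also give a numerical nine-agent example, with complementarities, in which two value profiles have the same prices. They assert, with a brief sketch, that the example extends to every set system that violates the matroid augmentation property. Their results leave the remaining matroids open, including multi-unit auctions, and we know of no later work on these cases.

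Our first result is that values are identified in every matroid, for all strictly increasing weight functions. The weights need not be differentiable, or even continuous. The proof changes coordinates from weights to their reciprocals, and from winners to losers. An agent's price then depends on her opponents through one number, which is a partial derivative of the logarithm of the generating polynomial of the losing sets. If that logarithm is concave, uniqueness follows in a few lines. For a matroid the losing sets are the bases of the dual matroid. Concavity is then a theorem of \citet{AOV} and \citet{BH20}, in the line of work begun by \citet{AHK}.

Our second result is that this condition is exact. If the polynomial is not log-concave, then some weight functions give two value profiles the same prices. If the environment is not a matroid and the range of values is large enough, then \emph{all} convex weight functions do. This proves the assertion above and extends it beyond exponential weights. In fact it is enough that some power $p<2$ of the weights be convex, and the exponent $2$ is sharp. These results come from a converse to the Gale--Nikaid\^o theorem for proportional weights: one negative principal minor, at one point, rules out identification. The same argument shows that local identification implies global identification.

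Our third result is algorithmic. Whenever the polynomial is log-concave, the true reciprocal weights are the fixed point of a contraction that can be evaluated by one binary search per agent. When the allocation rule can be evaluated, this gives a running time polynomial in the same parameters as the single-item algorithm of \citet{HJNW}. For a matroid given by an independence oracle, we estimate the allocation rule with the sampler of \citet{ALOV}. The running time is then polynomial in the range of the weights and nearly quadratic in $1/\eps$. A lower bound shows that neither feature can be avoided.

With exponential weights the rule studied here is the exponential mechanism, whose truthful payments were analyzed by \citet{HK}. Matroids are therefore exactly the downward-closed environments in which its noiseless per-unit prices always disclose every value.

\paragraph{Organization.}
Section~\ref{s:prelim} defines the model and states the results we use from the literature. Section~\ref{s:ident} proves identification for log-concave polynomials and for matroids, and then the converses. Section~\ref{s:comp} gives the inversion algorithms and the lower bound. The longer proofs are in Appendices~\ref{a:ident} and~\ref{a:comp}.

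\section{Preliminaries}
\label{s:prelim}

There are $n$ agents with linear utilities and values $\vv=(v_1,\ldots,v_n)\in[0,h]^n$. A social choice function serves agent $i$ with probability $x_i(\vv)$. If $x_i$ is non-decreasing in $v_i$, there are unique expected payments that make truthful bidding dominant and charge nothing at value zero \citep{Mye}. Dividing them by the probability of service gives the \emph{price function} $\ppi$:
\begin{equation}
\label{eq:price}
\pi_i(\vv)=\int_0^{v_i}\left(1-\frac{x_i(z,\vv_{-i})}{x_i(\vv)}\right)\dd z .
\end{equation}
The analyst observes $\rrho=\ppi(\vv)$. Values are \emph{identified} if $\ppi$ is one-to-one.

A \emph{weight function} is a strictly increasing function $w_i:[0,\infty)\to(0,\infty)$. Continuity is assumed only where it is stated. \emph{Exponential weights} are $w_i(z)=e^z$.

\begin{definition}
\label{d:pw}
A \emph{base measure} assigns a number $\mu(S)\ge0$ to each $S\subseteq[n]$. The \emph{proportional weights} social choice function for $\mu$ serves the set $S$ with probability proportional to $\mu(S)\prod_{i\in S}w_i(v_i)$.
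\end{definition}

We assume that every agent belongs to some set in the support of $\mu$ and is absent from another. An agent who never wins has no price, and one who always wins has price zero. Either kind can be removed without changing the other prices.

An \emph{environment} is a non-empty, downward-closed family $\F$ of feasible subsets of $[n]$. Its two \emph{standard measures} are the indicator of its maximal sets and the indicator of all its sets. The first is the extension to set systems that \citet{HJNW} use for exponential weights, and for a single item it gives $x_i=w_i/\sum_jw_j$. The environment is a \emph{matroid} if, whenever $I,J\in\F$ and $|I|<|J|$, there is $j\in J\setminus I$ with $I+j\in\F$. The feasible sets of a matroid are called independent, its maximal sets are its \emph{bases}, and supersets of bases are \emph{spanning}. The rank $\rk(A)$ is the size of a largest independent subset of $A$. The complements of the bases are the bases of the \emph{dual} matroid.

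A non-zero polynomial with non-negative coefficients is \emph{log-concave} if its logarithm is concave on $(0,\infty)^n$.

\begin{theorem}[{\citealp[Theorem 4.2]{AOV}; \citealp[Theorem 1]{BH18}}]
\label{t:lc}
For every matroid on $[n]$ and every $0<\lambda\le1$, the following polynomials are log-concave:
\[
\sum_{B\text{ a basis}}\ \prod_{i\in B}y_i
\qquad\text{and}\qquad
\sum_{A\subseteq[n]}\lambda^{-\rk(A)}\prod_{i\in A}y_i .
\]
\end{theorem}

A square matrix is a \emph{$P$-matrix} if its principal minors are positive, and a \emph{$P_0$-matrix} if they are non-negative. For symmetric matrices these conditions mean positive definite and positive semidefinite. Both are preserved under multiplication by positive diagonal matrices.

\begin{theorem}[\citealp{GN}]
\label{t:gn}
A continuously differentiable map from a closed box in $\R^n$ to $\R^n$ whose Jacobian is a $P$-matrix at every point is one-to-one.
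\end{theorem}

\section{Identification and Non-identification}
\label{s:ident}

This section determines when proportional weights prices identify values. All of the arguments use one change of variables. Write $Y_i(z)=1/w_i(z)$, and call $y_i=Y_i(v_i)$ the \emph{reciprocal weight} of agent $i$. The profile $\yy$ determines $\vv$ and lies in the box $\Omega=\prod_i[Y_i(h),Y_i(0)]$. We regard $\ppi$ as a function of $\yy$ when convenient.

\begin{definition}
The \emph{loser polynomial} of a base measure $\mu$ is
\[
L(\yy)=\sum_{S\subseteq[n]}\mu(S)\prod_{i\notin S}y_i .
\]
We write $\bg=\nabla\ln L$ and $H=\nabla^2\ln L$.
\end{definition}

Dividing by the product of all the weights in Definition~\ref{d:pw} shows that $S$ is served with probability $\mu(S)\prod_{i\notin S}y_i/L(\yy)$. Let $q_i=1-x_i$ be the probability that $i$ loses, and let $C$ be the covariance matrix of the indicators of losing. Applying the operators $y_i\,\partial/\partial y_i$ to $\ln L$ once and twice gives
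\begin{equation}
\label{eq:moments}
y_ig_i=q_i,\qquad y_iy_jH_{ij}=C_{ij}-\delta_{ij}q_i .
\end{equation}
In particular $0<g_i<1/y_i$ and $H_{ii}=-g_i^2$.

Let $\psi(t)=t/(1+t)$ and $t_+=\max\{t,0\}$. For $u\in[Y_i(h),Y_i(0)]$ and $s\ge0$, define the \emph{reduced price function}
\begin{equation}
\label{eq:R}
R_i(u,s)=\int_0^h\psi\big(s\,(Y_i(z)-u)_+\big)\dd z .
\end{equation}
It is continuous, non-increasing in $u$, and non-decreasing in $s$. It does not depend on $\mu$ or on the other agents.

\begin{lemma}
\label{l:price}
For every base measure and all weight functions, $\pi_i(\vv)=R_i(y_i,g_i(\yy))$. In particular, $\pi_i(\vv)=0$ if $v_i=0$, and $0<\pi_i(\vv)<v_i$ otherwise.
\end{lemma}

\begin{proof}
Write $L=A+y_iB$, where $A,B>0$ do not depend on $y_i$. The terms of $A$ are those in which $i$ wins, so $x_i=A/L$ and $g_i=B/L$. For $z\le v_i$,
\[
\frac{x_i(z,\vv_{-i})}{x_i(\vv)}=\frac{A+y_iB}{A+Y_i(z)B}=\frac1{1+g_i\,(Y_i(z)-y_i)} .
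\]
Substitute this in \eqref{eq:price}, and note that $(Y_i(z)-y_i)_+=0$ for $z\ge v_i$.
\end{proof}

Thus $g_i$ summarizes the opponents of agent $i$, as the sum of weights does in the single-item algorithm of \citet{HJNW}. The advantage of these particular summaries is that together they form a gradient.

Section~\ref{s:suff} shows that log-concavity of $L$ suffices for identification, and Section~\ref{s:matroid} applies this to matroids. Section~\ref{s:nec} gives a necessary condition for fixed weights and deduces that log-concavity is also necessary. Section~\ref{s:compl} applies the necessary condition to environments that are not matroids.

\subsection{Sufficiency of Log-Concave Loser Polynomials}
\label{s:suff}

The proof below is a monotonicity argument of the kind that \citet{Ros} used for uniqueness of equilibria.

\begin{theorem}
\label{t:suff}
If $L$ is log-concave, then $\ppi$ is one-to-one on $[0,h]^n$ for every $h$ and all weight functions.
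\end{theorem}

\begin{proof}
Suppose that $\vv\ne\vv'$ have the same prices, and let $\yy,\yy'$ be their reciprocal weights. Consider an agent with $v_i>v_i'$, so that $y_i<y_i'$. If $g_i(\yy)\ge g_i(\yy')$, then the integrand of $R_i(y_i,g_i(\yy))$ is everywhere at least that of $R_i(y_i',g_i(\yy'))$, and is strictly larger for $z\in(v_i',v_i)$. By Lemma~\ref{l:price} the two prices would differ. Hence $g_i(\yy)<g_i(\yy')$.

The case $v_i<v_i'$ is symmetric, so $(y_i-y_i')(g_i(\yy)-g_i(\yy'))>0$ whenever $v_i\neq v_i'$. Summing over agents gives
\[
(\yy-\yy')\cdot\big(\nabla\ln L(\yy)-\nabla\ln L(\yy')\big)>0,
\]
which contradicts the concavity of $\ln L$.
\end{proof}

For profiles in $(0,h]^n$, the proofs of Lemma~\ref{l:price} and Theorem~\ref{t:suff} need $w_i(z)>0$ only for $z>0$. They therefore also cover allocation in proportion to values, $w_i(z)=z$.

\subsection{Matroid Proportional Weights Social Choice Functions}
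\label{s:matroid}

The following is the main theorem of the paper.

\begin{theorem}
\label{t:main}
For an environment $\F$ with either of its standard measures, the following are equivalent.
\begin{enumerate}
\item $\F$ is a matroid.
\item For all weight functions, the price function is one-to-one on $[0,\infty)^n$.
\item For exponential weights, the price function is one-to-one on $[0,\infty)^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{l:matroid} (next) and Theorem~\ref{t:suff} show that (1) implies (2). Statement (3) is a special case of (2). Theorem~\ref{t:nonmatroid} in Section~\ref{s:compl} shows that (3) implies (1).
\end{proof}

\begin{lemma}
\label{l:matroid}
Both standard measures of a matroid have log-concave loser polynomials.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{t:lc} to the dual matroid. For the measure on bases, $L$ is the first polynomial of that theorem. For the measure on independent sets, the losing sets are the spanning sets of the dual. So $L$ is the limit, as $\lambda\to0$, of the second polynomial multiplied by $\lambda^{\rk([n])}$, where $\rk$ is the rank function of the dual. Concavity is preserved under pointwise limits.
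\end{proof}

The single-item theorem of \citet{HJNW} is the case of rank one, where $L$ is the elementary symmetric polynomial of degree $n-1$.

\subsection{Necessity of Non-negative Principal Minors}
\label{s:nec}

In this section and the next the weight functions are continuous, so $\vv\mapsto\yy$ is a homeomorphism from $[0,h]^n$ to $\Omega$. We first show that the Jacobian of the price function is symmetric up to a scaling of its rows. For an agent with $v_i>0$, let $t_i(z)=g_i\,(Y_i(z)-y_i)=q_i\,(w_i(v_i)/w_i(z)-1)$ and
\[
\alpha_i=\int_0^{v_i}\psi'(t_i(z))\dd z,\qquad
\beta_i=\int_0^{v_i}t_i(z)\,\psi'(t_i(z))\dd z,\qquad
\sigma_i=\alpha_i/\beta_i .
\]
All three are positive, and $1/\sigma_i$ is a weighted average of $t_i$ over $[0,v_i]$. Define a symmetric matrix $M$, indexed by the agents with positive values, by $M_{ij}=\delta_{ij}g_i^2\sigma_i-H_{ij}$. By \eqref{eq:moments},
\begin{equation}
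\label{eq:M}
y_iy_jM_{ij}=\delta_{ij}\,(q_i+q_i^2\sigma_i)-C_{ij} .
\end{equation}

\begin{lemma}
\label{l:jac}
Let $\vv\in[0,h)^n$. For agents $i,j$ with positive values, $\partial\pi_i/\partial y_j=-(\beta_i/g_i)M_{ij}$. If $M$ is positive definite at every such $\vv$, then $\ppi$ is one-to-one on $[0,h)^n$.
\end{lemma}

\begin{proof}
Differentiating under the integral in \eqref{eq:R} shows that $R_i$ is continuously differentiable for $Y_i(h)<u<Y_i(0)$ and $s>0$. At $(y_i,g_i)$ its partial derivatives are $\partial_uR_i=-g_i\alpha_i$ and $\partial_sR_i=\beta_i/g_i$. By Lemma~\ref{l:price},
\[
\partial\pi_i/\partial y_j=-\delta_{ij}g_i\alpha_i+(\beta_i/g_i)H_{ij}=-(\beta_i/g_i)M_{ij}.
\]
Two profiles with the same prices have the same zero values. Fix those coordinates, and apply Theorem~\ref{t:gn} to $-\ppi$ on a box in the remaining coordinates that contains both profiles.
\end{proof}

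Since $\partial y_j/\partial w_j=-y_j^2$, the Jacobian of the prices with respect to the \emph{weights} has principal minors of the same signs as $M$. If $L$ is log-concave then $M$ is positive definite. So the $P$-matrix property that \citet{HJNW} prove for one item also holds in every matroid.

For general maps, the condition of Gale and Nikaid\^o is far from necessary. For price functions it is necessary up to the difference between $P$ and $P_0$.

\begin{theorem}
\label{t:local}
Fix any base measure and any continuous weight functions. Suppose that every point of $(0,h)^n$ has a neighborhood on which $\ppi$ is one-to-one. Then $M$ is positive semidefinite throughout $(0,h)^n$, and $\ppi$ is one-to-one on all of $(0,h)^n$.
\end{theorem}

The proof is in Appendix~\ref{a:local}. It writes the profiles with given prices as the critical points of a potential function with Hessian $-M$. These critical points are local maxima when values are small, and local injectivity prevents them from changing type. We can now complete the characterization for arbitrary base measures.

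\begin{theorem}
\label{t:char}
Fix a base measure and any $h>0$. The price function is one-to-one on $[0,h]^n$ for all weight functions if and only if $L$ is log-concave. The same holds if only continuously differentiable weight functions are allowed.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{t:suff}. If $L$ is not log-concave, then $H(\yy)$ has a positive eigenvalue at some $\yy\in(0,\infty)^n$. Let $\bg=\bg(\yy)$, and choose $a$ so large that $\diag(g_i^2/a)-H(\yy)$ has a negative eigenvalue. For a parameter $m>0$, define
\[
Y_i(z)=y_i+\frac a{g_i}\left(1-e^{m(z-h/2)}\right)\qquad\text{for }0\le z\le h/2 .
\]
Extend $Y_i$ to a positive, continuously differentiable function on $[0,\infty)$ with negative derivative, and let $w_i=1/Y_i$. The profile $\vv=(h/2,\ldots,h/2)$ has reciprocal weights $\yy$, and there $t_i(z)=a(1-e^{m(z-h/2)})$. As $m\to\infty$, bounded convergence gives $\sigma_i\to1/a$. For large $m$, then, $M$ has a negative eigenvalue at $\vv$. By Theorem~\ref{t:local}, $\ppi$ is not one-to-one.
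\end{proof}

One might expect the right condition to be that agents are substitutes, in the sense that raising one agent's value never helps another. This says that $C_{ij}\le0$ for $i\ne j$. It is not necessary, because some matroids have positively correlated pairs of elements \citep{SW}. It is not sufficient either. Take two groups of five agents and $L=\sum_{i<j}a_{ij}y_iy_j$, where $a_{ij}=4$ within a group and $a_{ij}=3$ across groups. Then $-C_{ij}$ has the sign of
\[
\partial_iL\,\partial_jL-L\,\partial_i\partial_jL=\Big(\sum_ka_{ik}y_k\Big)\Big(\sum_ka_{jk}y_k\Big)-a_{ij}\sum_{k<l}a_{kl}y_ky_l ,
\]
where $k,l\notin\{i,j\}$. This is positive because $2\cdot3^2>4^2$. But setting $y_i=1+s$ on one group and $y_i=1-s$ on the other gives $L=155+5s^2$, so $L$ is not log-concave.

\subsection{Impossibility Results for All Complementarities}
\label{s:compl}

The weights in the proof of Theorem~\ref{t:char} are tailored to the base measure. Outside of matroids no tailoring is needed.

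\begin{theorem}
\label{t:nonmatroid}
Let $\F$ be an environment that is not a matroid, and let $\mu$ be supported on $\F$ and positive on its maximal sets. Suppose that the weight functions are continuous and that, for some $0<p<2$, every $w_i^p$ is convex. Then, for all sufficiently large $h$, the price function is not one-to-one on $(0,h)^n$.
\end{theorem}

The proof, in Appendix~\ref{a:nonmatroid}, finds a profile at which two agents rarely lose, but nearly always lose together when they do. Their $2\times2$ minor of $M$ is then negative.

Some lower bound on $h$ is needed. Indeed $\sigma_i\ge1/t_i(0)\to\infty$ as $\vv\to\boldsymbol0$, while $H$ stays bounded and $g_i$ stays bounded away from zero. So $M$ is positive definite near $\vv=\boldsymbol0$, and by Lemma~\ref{l:jac} every environment is identified on a small enough range of values. The bound on $p$ is needed too, because sufficiently flat weights overcome any complementarity.

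\begin{proposition}
\label{p:flat}
Let $k\ge2$. Suppose that at most $k$ agents lose in each outcome in the support of $\mu$, and that every $w_i$ is continuous with $w_i(z)/z^{1/k}$ non-increasing. Then $\ppi$ is one-to-one on $[0,\infty)^n$.
\end{proposition}

\begin{proof}
For $\bxi\in\R^n$ and the random set $S$ of winners, Cauchy--Schwarz gives
\[
\bxi^\top C\bxi\le\mathbf E\Big[\Big(\sum\nolimits_{i\notin S}\xi_i\Big)^2\Big]\le k\sum\nolimits_iq_i\xi_i^2 .
\]
(Such covariance bounds are the \emph{fractional log-concavity} of \citealp{AASV}.) Since $\psi'$ is decreasing, Chebyshev's integral inequality shows that the weighted average $1/\sigma_i$ is at most the plain average of $t_i$. Hence
\[
\frac1{\sigma_i}\le\frac{q_i}{v_i}\int_0^{v_i}\left(\frac{w_i(v_i)}{w_i(z)}-1\right)\dd z
<\frac{q_i}{v_i}\int_0^{v_i}\left((v_i/z)^{1/k}-1\right)\dd z=\frac{q_i}{k-1},
\]
where the second inequality is strict because $w_i(0)>0$. So $q_i+q_i^2\sigma_i>kq_i$, and $M$ is positive definite by \eqref{eq:M}. Apply Lemma~\ref{l:jac} for every $h$.
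\end{proof}

The environment with maximal sets $\{1,2\}$ and $\{3\}$ is not a matroid. With the measure on maximal sets and $w_i(z)=\sqrt{1+z}$, its values are identified by Proposition~\ref{p:flat} with $k=2$. Since $w_i^2$ is convex, Theorem~\ref{t:nonmatroid} fails at $p=2$.

\section{Computational Methods for Recovering the Weights}
\label{s:comp}

This section inverts the price function when $L$ is log-concave. The input is an exact price profile $\rrho=\ppi(\vv^*)$, and $\yy^*$ denotes the true reciprocal weights. Like \citet{HJNW}, we compute weights, from which values follow agent by agent. Arithmetic on real numbers and evaluation of the one-agent integrals $R_i$ have unit cost. An output $\tilde{\boldsymbol w}$ has \emph{precision} $\eps\in(0,1)$ if $|\ln\tilde w_i-\ln w_i(v_i^*)|\le\eps$ for all $i$. For exponential weights this is additive error $\eps$ in the values.

We assume that all weights lie in $[1,W]$ on $[0,h]$, so that $\Omega\subseteq[1/W,1]^n$. For a general base measure this holds without loss with $W=\max_iw_i(h)/w_i(0)$. The factors $w_i(0)$ can be absorbed into $\mu$, which only rescales $L$ and its variables.

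The algorithms repeat a one-agent step. Given a guess $\hat y$ of $y_i^*$, a guess $\hat g$ of $g_i(\yy^*)$, and a damping parameter $c\ge0$, let
\[
U_i(\hat y,\hat g,c)=\min\Big\{u\in[Y_i(h),Y_i(0)]\ :\ R_i\big(u,(\hat g+c\,(\hat y-u))_+\big)\le\rho_i\Big\}
\]
if $\rho_i>0$, and let $U_i=Y_i(0)$ if $\rho_i=0$. The left side of the inequality is continuous and non-increasing in $u$, and it vanishes at $Y_i(0)$. So the minimum exists and can be found by binary search.

\begin{lemma}
\label{l:step}
With $g_i^*=g_i(\yy^*)$, for all real $\hat y,\hat g$ and all $c\ge0$,
\[
|U_i(\hat y,\hat g,c)-y_i^*|\le\frac{|\hat g-g_i^*+c\,(\hat y-y_i^*)|}{c+g_i^*} .
\]
\end{lemma}

Suppose that we know scales $\gamma_i\in(0,1]$ and a number $\Gamma$ with $\gamma_i\le g_i\le\Gamma\gamma_i$ on $\Omega$. They are supplied in the proofs of the theorems below. Let $\Lambda=nW\Gamma$ and $\kappa=1/(\Lambda+1)$, and use the Euclidean norm $\|\bxi\|^2=\sum_i\gamma_i\xi_i^2$. The \emph{update with tolerance $\eta$} maps $\yy\in\R^n$ to a point $T(\yy)\in\Omega$ as follows.
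\begin{enumerate}
\item Clip the coordinates of $\yy$ to obtain the nearest point $\hat\yy\in\Omega$.
\item For each agent, obtain an estimate $\hat g_i$ within $\gamma_i\eta$ of $g_i(\hat\yy)=(1-x_i(\hat\yy))/\hat y_i$.
\item For each agent, use binary search to find $T_i(\yy)$ within $\eta$ of $U_i(\hat y_i,\hat g_i,\Lambda\gamma_i)$.
\end{enumerate}
This is a forward--backward splitting step \citep[cf.][]{LM}.

\begin{lemma}
\label{l:contract}
If $L$ is log-concave, then $\|T(\yy)-\yy^*\|\le(1-\kappa)\|\yy-\yy^*\|+2\sqrt n\,\eta$ for all $\yy\in\R^n$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{a:contract}.

\subsection{Computation through the Allocation Rule}

An \emph{allocation oracle} returns the probabilities $x_i$ at a given profile of weights. It can be implemented in polynomial time for multi-unit auctions and partition matroids by dynamic programming, and for spanning trees by the matrix-tree theorem.

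\begin{theorem}
\label{t:alg}
For every base measure with a log-concave loser polynomial and all weight functions, a deterministic algorithm with an allocation oracle recovers the weights from the prices, to precision $\eps$, in time polynomial in $n$, $\max_i\ln(w_i(h)/w_i(0))$, and $\ln1/\eps$.
\end{theorem}

The rate $\kappa$ may be very small, so the algorithm does not iterate $T$. It uses $T$ to generate cuts for the ellipsoid method, as \citet{HKS} do for Euclidean contractions. A last undamped step removes the dependence on the scales $\gamma_i$. The details are in Appendix~\ref{a:alg}.

\subsection{Computation through Independence Queries}

An \emph{independence oracle} reports only whether a given set is feasible. With it we can estimate the allocation rule by sampling.

\begin{theorem}
\label{t:sample}
Let $\mu$ be the indicator of the bases of a matroid given by an independence oracle, and let the weights lie in $[1,W]$. A randomized algorithm recovers the weights from the prices to precision $\eps$, with probability at least $2/3$, in time $\poly(n,W,\ln1/\eps)\cdot\eps^{-2}$.
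\end{theorem}

The exponent of $\eps$ is optimal, and the dependence on $W$ must be polynomial, although we do not determine its degree.

\begin{theorem}
\label{t:lower}
There are constants $c_0,\eps_0>0$ with the following property. Let $h\ge2$ and $\eps\le\eps_0$, and take exponential weights, so that $W=e^h$. For some $n=O(\ln(W/\eps))$, every algorithm that attains precision $\eps$ with probability $2/3$ in the setting of Theorem~\ref{t:sample} makes at least $c_0\,(W/\eps)^2/\ln^4(W/\eps)$ independence queries in the worst case.
\end{theorem}

These theorems are proved in Appendices~\ref{a:alg} and~\ref{a:lower}.

\appendix

\section{Supporting Material for Section~\ref{s:ident}}
\label{a:ident}

\subsection{Proof of Theorem~\ref{t:local}}
\label{a:local}

The connectedness argument below adapts an idea of \citet{Ball}, who characterized strictly convex functions by local injectivity of their gradients. The price function is not a gradient, so we give the argument in full. We work in the interior $\Omega^\circ$ of $\Omega$, with the ordinary Euclidean norm $|\cdot|$.

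\paragraph{The potential.}
For $Y_i(h)<u<Y_i(0)$, the function $R_i(u,\cdot)$ has positive derivative and increases from $0$ to $Y_i^{-1}(u)$. So whenever $0<\rho_i<Y_i^{-1}(u)$ there is a unique $\phi_i(u;\rho_i)>0$ with $R_i(u,\phi_i(u;\rho_i))=\rho_i$. By the implicit function theorem, $\phi_i$ is continuously differentiable in both arguments. Define, up to an additive constant,
\[
\Psi_{\rrho}(\yy)=\ln L(\yy)-\sum_i\int^{y_i}\phi_i(u;\rho_i)\dd u .
\]
This function is twice continuously differentiable. By Lemma~\ref{l:price}, it is defined near every $\yy\in\Omega^\circ$ with $\ppi(\yy)=\rrho$, and these points are exactly its critical points. At such a point $\partial_u\phi_i=-\partial_uR_i/\partial_sR_i=g_i^2\sigma_i$, so the Hessian of $\Psi_{\rrho}$ is $-M$.

Let $E$ be the set of $\yy\in\Omega^\circ$ that are local maxima of $\Psi_{\ppi(\yy)}$. We show that $E$ is non-empty, open, and closed in $\Omega^\circ$. It follows that $E=\Omega^\circ$, and so $M$ is positive semidefinite everywhere.

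\paragraph{$E$ is non-empty.}
As $\vv\to\boldsymbol0$ we have $\sigma_i\ge1/t_i(0)\to\infty$, while $H$ converges and each $g_i$ has a positive limit. So $M$ is positive definite at all small positive values, and these profiles belong to $E$.

\paragraph{Local setup.}
Fix $\yy^0\in\Omega^\circ$ and let $\rrho^0=\ppi(\yy^0)$. Write $B_a$ for the closed ball of radius $a$ about $\yy^0$. Choose $r>0$ so that $B_{3r}\subset\Omega^\circ$, the map $\ppi$ is one-to-one on $B_{3r}$, and $\Psi_{\rrho}$ is defined on $B_{3r}$ for all $\rrho$ near $\rrho^0$. Normalize so that $\Psi_{\rrho}(\yy^0)=0$. As $\rrho\to\rrho^0$, the function $\Psi_{\rrho}$ and its gradient converge uniformly on $B_{3r}$ to $\Psi_{\rrho^0}$ and its gradient. For every $\yy$ near $\yy^0$, the only critical point of $\Psi_{\ppi(\yy)}$ in $B_{3r}$ is $\yy$. If it is a local maximum then it is a strict one, since nearby points of equal height would also be critical.

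\paragraph{$E$ is open.}
Let $\yy^0\in E$. Then $\Psi_{\rrho^0}<0$ on the boundary of some small ball $B_a$. For $\yy$ near $\yy^0$ the same is true of $\Psi_{\ppi(\yy)}$, whose maximum over $B_a$ is therefore attained in the interior. The maximizer is a critical point, so it is $\yy$. Hence $\yy\in E$.

\paragraph{$E$ is closed.}
Let $\yy^k\in E$ converge to $\yy^0$, and write $\Psi_k=\Psi_{\ppi(\yy^k)}$. Choose $c>0$ with $|\nabla\Psi_{\rrho^0}|>c$ on the annulus $r\le|\yy-\yy^0|\le2r$. Then choose $0<a<r$ with $|\Psi_{\rrho^0}|<cr/2$ on $B_a$. For large $k$, both inequalities hold for $\Psi_k$, and $\yy^k\in B_a$.

Follow the flow $\dot\yy=\nabla\Psi_k(\yy)$, in the interior of $B_{3r}$, from a point of $B_a$. If the trajectory stays in $B_{2r}$, its limit points are critical, so it converges to $\yy^k$. Otherwise it crosses the annulus and gains height at least $cr$, so it reaches a height above $cr/2>\Psi_k(\yy^k)$. Thus $B_a$ is the union of two sets: the points whose trajectories converge to $\yy^k$, and the points whose trajectories rise above $\Psi_k(\yy^k)$.

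These sets are disjoint, because height never decreases along a trajectory. The second is open in $B_a$ by continuous dependence on the starting point. So is the first, because a strict local maximum that is an isolated critical point is asymptotically stable. The first set contains $\yy^k$ and $B_a$ is connected, so the first set is all of $B_a$. Hence $\Psi_k\le\Psi_k(\yy^k)$ on $B_a$. The radius $a$ does not depend on $k$, and letting $k\to\infty$ gives $\yy^0\in E$.

\paragraph{Global injectivity.}
Let $D=\diag(\beta_i/g_i)$. For $\eps>0$, the map $f_\eps(\yy)=\eps\yy-\ppi(\yy)$ has Jacobian $D(M+\eps D^{-1})$ by Lemma~\ref{l:jac}. This is a $P$-matrix, since $M$ is positive semidefinite. By Theorem~\ref{t:gn}, $f_\eps$ is one-to-one on every closed box in $\Omega^\circ$, and hence on $\Omega^\circ$.

Suppose that $\ppi(\yy)=\ppi(\yy')=\rrho$ with $\yy\ne\yy'$. Take disjoint closed balls about $\yy$ and $\yy'$, on each of which $\ppi$ is one-to-one. A continuous one-to-one map on a closed ball has non-zero Brouwer degree at the image of the center, so every continuous map uniformly close to it attains that value in the ball \citep[Chapter 1]{Dei}. For small $\eps$, then, $f_\eps$ takes the value $-\rrho$ in both balls. This is a contradiction. \qed

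\subsection{Proof of Theorem~\ref{t:nonmatroid}}
\label{a:nonmatroid}

We need two lemmas. The first is the standard local form of the augmentation property \citep[Chapter 39]{Sch}.

\begin{lemma}
\label{l:aug}
If an environment $\F$ is not a matroid, there are a set $K$ and distinct agents $i,j,l\notin K$ such that $K+i+j$ and $K+l$ are feasible, but $K+l+i$ and $K+l+j$ are not.
\end{lemma}

\begin{proof}
Suppose there is no such configuration. We prove augmentation for feasible $I,J$ with $|I|<|J|$ by induction on $|I\setminus J|$. The case $I\subseteq J$ is immediate. Otherwise take $l\in I\setminus J$ and let $K=I-l$. Two uses of the induction hypothesis give distinct $i,j\in J\setminus I$ with $K+i+j$ feasible. By supposition, $I+i$ or $I+j$ is feasible.
\end{proof}

If $w_i^p$ is convex then so is every higher power, so we may assume that $1<p<2$. Fix $\theta\in(p-1,1)$, and for $q\ge0$ and $0<\tau\le1$ let
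\[
f_q(\tau)=\psi'\big(q\,(\tau^{-1/p}-1)\big)\cdot\big(\theta\,(\tau^{-1/p}-1)-1\big).
\]
We have $|f_q(\tau)|\le\tau^{-1/p}$, which is integrable, and $\int_0^1f_0=\theta/(p-1)-1>0$. By dominated convergence we can fix $q>0$ so small that
\begin{equation}
\label{eq:q}
\int_0^1f_q(\tau)\dd\tau>0\qquad\text{and}\qquad 2q+\theta<1 .
\end{equation}

\begin{lemma}
\label{l:sigma}
Along any sequence of profiles with $w_i(v_i)\to\infty$ and $q_i\to q$, eventually $q_i\sigma_i<\theta$.
\end{lemma}

\begin{proof}
Substitute $\tau=(w_i(z)/w_i(v_i))^p$. It ranges over $[\tau_0,1]$, where $\tau_0\to0$ along the sequence. The inverse function $z=\zeta(\tau)$ is continuous, concave, and strictly increasing. So it is absolutely continuous, and its right derivative $\zeta'$ is positive and non-increasing on $(\tau_0,1)$. Since $t_i=q_i(\tau^{-1/p}-1)$,
\[
\frac{\theta\beta_i}{q_i}-\alpha_i=\int_{\tau_0}^1f_{q_i}(\tau)\,\zeta'(\tau)\dd\tau .
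\]
The function $f_{q_i}$ is positive below $\tau_1=(1+1/\theta)^{-p}$ and negative above it. Once $\tau_0<\tau_1$, the right side is therefore at least $\zeta'(\tau_1)\int_{\tau_0}^1f_{q_i}$. This last integral converges to $\int_0^1f_q>0$. So eventually $\theta\beta_i>q_i\alpha_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nonmatroid}]
Take $K,i,j,l$ from Lemma~\ref{l:aug}. The weight functions are continuous and, by convexity, unbounded, so every large weight is attained at a positive value. Let $A\to\infty$, and let $b>0$ be a constant to be chosen. Give weight $A$ to $i$ and $j$, weight $bA^2$ to $l$, and weight $A^3$ to each agent in $K$. Give value $1$ to all other agents. After dividing by $A^{3|K|}$, the masses $\mu(S)\prod_{k\in S}w_k$ of the feasible sets fall into four groups.
\begin{itemize}
\item Sets containing $K+i+j$ exclude $l$. Their total mass is $c_1A^2$.
\item Sets containing $K+l$ exclude both $i$ and $j$. Their total mass is $c_2bA^2$.
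\item The other sets containing $K$ have total mass $O(A)$.
\item Sets that miss an agent of $K$ have total mass $O(A^{-3}\cdot A^4)=O(A)$.
\end{itemize}
The constants $c_1,c_2$ do not depend on $A$ or $b$. They are positive because $K+i+j$ and $K+l$ extend to maximal sets. Choose $b$ so that $c_2b/(c_1+c_2b)=q$. Then $q_i$, $q_j$, and the probability that $i$ and $j$ both lose all converge to $q$. Hence $C_{ii}$, $C_{jj}$, and $C_{ij}$ all converge to $q(1-q)$.

Let $\bxi$ have coordinates $\xi_i=y_i$ and $\xi_j=y_j$, and zeros elsewhere. By \eqref{eq:M}, Lemma~\ref{l:sigma}, and \eqref{eq:q},
\[
\limsup_{A\to\infty}\ \bxi^\top M\bxi\le2(q+q\theta)-4q(1-q)=2q\,(2q+\theta-1)<0 .
\]
Fix $A$ with $\bxi^\top M\bxi<0$. For every $h$ larger than all the values of this profile, Theorem~\ref{t:local} shows that $\ppi$ is not one-to-one on $(0,h)^n$.
\end{proof}

\section{Supporting Material for Section~\ref{s:comp}}
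\label{a:comp}

\subsection{Proofs of Lemma~\ref{l:step} and Lemma~\ref{l:contract}}
\label{a:contract}

\begin{proof}[Proof of Lemma~\ref{l:step}]
If $\rho_i=0$ then $U_i=y_i^*$. So assume $\rho_i>0$, which gives $v_i^*>0$. Let $\delta$ be the claimed bound, and let $s(u)=\hat g+c(\hat y-u)$. Then $|s(y_i^*)-g_i^*|=(c+g_i^*)\delta$. Recall that $\rho_i=R_i(y_i^*,g_i^*)$ and that $0<Y_i\le1$.

For the upper bound, let $u=y_i^*+\delta$. We may assume $u\le Y_i(0)$. We have $s(u)\le g_i^*(1+\delta)$, and whenever $Y_i(z)>u$,
\[
(1+\delta)(Y_i(z)-u)\le Y_i(z)-u+\delta=Y_i(z)-y_i^* .
\]
Comparing integrands in \eqref{eq:R} gives $R_i(u,s(u)_+)\le\rho_i$. So $U_i\le y_i^*+\delta$.

For the lower bound, let $u=y_i^*-d\ge Y_i(h)$ with $d>\delta$. Then $d<1$ and $s(u)>g_i^*(1-d)$. For every $z\le v_i^*$,
\[
s(u)\,(Y_i(z)-u)>g_i^*(1-d)(Y_i(z)-u)\ge g_i^*\,(Y_i(z)-y_i^*) .
\]
So $R_i(u,s(u))>\rho_i$ for every such $u$, and $U_i\ge y_i^*-\delta$.
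\end{proof}

When $L$ is log-concave, $-H$ is positive semidefinite with diagonal entries $g_i^2$. Its $2\times2$ minors give
\begin{equation}
\label{eq:H}
|H_{ij}|\le g_ig_j .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:contract}]
On $\Omega$ we have $g_i\le1/y_i\le W$. By \eqref{eq:H} and Cauchy--Schwarz,
\[
0\le-\bxi^\top H\bxi\le\Big(\sum_ig_i|\xi_i|\Big)^2\le\Big(\sum_ig_i\Big)\Big(\sum_ig_i\xi_i^2\Big)\le\Lambda\|\bxi\|^2 .
\]
Define $G_i(\yy)=y_i+g_i(\yy)/(\Lambda\gamma_i)$. The derivative of $G$ is self-adjoint for the inner product of $\|\cdot\|$, and by the last display its eigenvalues lie in $[0,1]$. Since $\Omega$ is convex,
\[
\|G(\hat\yy)-G(\yy^*)\|\le\|\hat\yy-\yy^*\|\le\|\yy-\yy^*\| .
\]
Apply Lemma~\ref{l:step} with $c=\Lambda\gamma_i$. Because $g_i^*\ge\gamma_i$, we have $c/(c+g_i^*)\le1-\kappa$, and the error in $\hat g_i$ contributes at most $\eta$. Binary search contributes another $\eta$. Thus
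\[
|T_i(\yy)-y_i^*|\le(1-\kappa)\,|G_i(\hat\yy)-G_i(\yy^*)|+2\eta .
\]
Take norms and use $\gamma_i\le1$.
\end{proof}

\subsection{Proofs of Theorem~\ref{t:alg} and Theorem~\ref{t:sample} (Algorithm Correctness)}
\label{a:alg}

Since $\Omega\subseteq[1/W,1]^n$, it suffices in both proofs to find a point of $\Omega$ within $\eps/W$ of $\yy^*$ in every coordinate.

\begin{proof}[Proof of Theorem~\ref{t:alg}]
Normalize so that $W=\max_iw_i(h)/w_i(0)$.

\emph{Scales.} By \eqref{eq:H}, $|\partial\ln g_i/\partial y_j|\le g_j\le1/y_j$. So $g_i$ varies by a factor of at most $W^n$ over $\Omega$. Query the oracle at any $\yy^0\in\Omega$, and take $\gamma_i=W^{-n}g_i(\yy^0)\le1$ and $\Gamma=W^{2n}$. Set
\[
\delta=\frac{\eps}{4W\Gamma\sqrt n},\qquad \eta'=\frac{\kappa^2\delta}{16},\qquad \eta=\frac{\eta'}{2\sqrt n}.
\]
The logarithms of $1/\kappa$, $1/\delta$, and $1/\eta$ are polynomially bounded in $n$, $\ln W$, and $\ln1/\eps$. So an update with tolerance $\eta$ takes one oracle call and polynomial time.

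\emph{Search.} Run the ellipsoid method, in the inner product of $\|\cdot\|$, from the ball of radius $\sqrt n+1$ about the origin. At a center $\yy$, compute $\bd=\yy-T(\yy)$. Stop if $\|\bd\|\le\kappa\delta/2$. Otherwise keep the half-space $\{\bxi:\langle\bd,\bxi-\yy\rangle\le0\}$.

Let $\Delta=\|\yy-\yy^*\|$. If the method stops, Lemma~\ref{l:contract} gives $\Delta\le\|\bd\|+(1-\kappa)\Delta+\eta'$, and hence $\Delta\le\delta$. If it does not stop, then $\kappa\delta/2<\|\bd\|\le2\Delta+\eta'$, and so $\Delta\ge\kappa\delta/8$. It follows that $\eta'\le\kappa\Delta/2$ and $\|\bd\|\le3\Delta$, and that
\[
\langle\bd,\yy-\yy^*\rangle=\Delta^2-\langle T(\yy)-\yy^*,\yy-\yy^*\rangle\ge\kappa\Delta^2-\eta'\Delta\ge\kappa\Delta^2/2 .
\]
So $\yy^*$ lies in the retained half-space, at distance at least $\kappa\Delta/6\ge\kappa^2\delta/48$ from its boundary. Every ellipsoid therefore contains the ball of radius $\kappa^2\delta/48$ about $\yy^*$. Each step multiplies the volume by at most $e^{-1/(2n+2)}$, so the method stops within $O(n^2\ln(n/(\kappa\delta)))$ steps.

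\emph{Last step.} Clip the final center to $\hat\yy\in\Omega$, so that $\|\hat\yy-\yy^*\|\le\delta$. Integrating $|\partial\ln g_i/\partial y_j|\le\Gamma\gamma_j$ along the segment from $\yy^*$ to $\hat\yy$ gives
\[
|\ln g_i(\hat\yy)-\ln g_i^*|\le\Gamma\sum_j\gamma_j|\hat y_j-y_j^*|\le\Gamma\sqrt n\,\delta=\frac\eps{4W} .
\]
Hence $|g_i(\hat\yy)-g_i^*|/g_i^*\le\eps/(2W)$. By Lemma~\ref{l:step} with $c=0$, the point $U_i(\hat y_i,g_i(\hat\yy),0)$ is within $\eps/(2W)$ of $y_i^*$. Compute it to within $\eps/(2W)$ and output the reciprocal.
\end{proof}

For the next proof we use the following case of Theorem 1.1 of \citet{ALOV}. Let $\nu$ be a distribution on the bases of a rank-$k$ matroid, with $\nu(B)$ proportional to $\prod_{i\in B}w_i$ for positive weights $w_i$. Then their basis-exchange walk, started at a basis $B$, is within total variation distance $\delta$ of $\nu$ after $k\ln(1/(\delta\nu(B)))$ steps. Each step uses $O(n)$ independence queries. For weights in $[1,W]$ we have $\nu(B)\ge(2W)^{-n}$.

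\begin{proof}[Proof of Theorem~\ref{t:sample}]
\emph{Scales.} Write $L=A+y_iB$ as in Lemma~\ref{l:price}. Then $g_i=1/(y_i+A/B)$ and, with sums over bases $S$,
\[
\frac AB=\frac{\sum_{S\ni i}\prod_{j\in S-i}w_j}{\sum_{S\not\ni i}\prod_{j\in S}w_j} .
\]
Some basis avoids $i$. By augmentation, each basis $S\ni i$ can therefore be mapped to a basis $S-i+j$ with $j\neq i$. The term of $S-i+j$ in the denominator is at least the term of $S$ in the numerator, because $w_j\ge1$. Each basis has at most $n-1$ preimages. Hence $A/B\le n-1$, and $1/n\le g_i\le W$ on $\Omega$. Take $\gamma_i=1/n$ and $\Gamma=nW$, so that $1/\kappa=n^2W^2+1$.

\emph{Iteration.} From any point of $\Omega$, apply $t=\lceil\kappa^{-1}\ln(2nW/\eps)\rceil$ updates with tolerance $\eta=\kappa\eps/(4nW)$. By Lemma~\ref{l:contract}, the distance from the result to $\yy^*$ is at most
\[
(1-\kappa)^t\sqrt n+2\sqrt n\,\eta/\kappa\le\eps/(W\sqrt n).
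\]
So every coordinate is within $\eps/W$.

Each update needs all the probabilities $x_i(\hat\yy)$ to within $\eta/(nW)$. By Hoeffding's inequality, $O((nW/\eta)^2\ln(2nt))$ fresh exact samples per update achieve this in all updates, with probability at least $5/6$. Draw each sample by an independent run of the walk, long enough that the total variation errors sum to at most $1/6$. The success probability is at least $2/3$, and the time is $\poly(n,W,\ln1/\eps)\cdot\eps^{-2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:lower}}
\label{a:lower}

When only one agent has a positive price, inferring her value amounts to estimating the fraction of bases that contain her. We hide the bias of a coin in this fraction. All implied constants below are absolute, and $\eps_0$ is taken sufficiently small.

\paragraph{The matroids.}
We use the standard construction of sparse paving matroids from the codes of \citet{GS}. Let $k=\lceil2\log_2(W/\eps)\rceil+1$ and $n=2k$. Of the $k$-subsets of $[n]$, exactly $N=\binom{2k-1}{k-1}\ge2^{k-1}\ge(W/\eps)^2$ contain agent $1$, and $N$ do not. Among the former, choose a family $\mathcal H$ of $m=\lceil N/n\rceil$ sets whose elements have the same sum modulo $n$. No $(k-1)$-set lies in two members of $\mathcal H$.

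For $\mathcal A\subseteq\mathcal H$, declare feasible every set of size at most $k$ that is not in $\mathcal A$. This is a matroid. Augmentation needs checking only when $|I|=k-1$, $|J|=k$, and $I\not\subseteq J$. Then $|J\setminus I|\ge2$, and at most one extension of $I$ lies in $\mathcal A$. For the same reason, every agent is in some basis and is absent from another. An independence query reveals at most whether one member of $\mathcal H$ lies in $\mathcal A$.

\paragraph{The prices.}
Let agent $1$ have value $v$, and let all other agents have value, and hence price, zero. With $a=|\mathcal A|/m$, agent $1$ wins with probability $e^v/(e^v+r)$, where $r=r(a)=1/(1-am/N)$. For $a\in[0,1]$ we have $r\in[1,2]$ and $r'(a)=\Theta(1/n)$. Writing $\ell=\ln\frac{e^v+r}{1+r}$, her price and its derivatives are
\[
F(v,r)=v-(1+re^{-v})\,\ell,\qquad \partial_vF=re^{-v}\ell,\qquad \partial_rF=e^{-v}(e^\ell-1-\ell).
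\]
For $v\in[h-3/2,h]$ and $r\in[1,2]$ we have $\ell=\Theta(h)$ and $e^\ell-1-\ell=\Theta(W)$.

Fix the observed prices $\rrho=(F(h-1,r(1/2)),0,\ldots,0)$, and let $v(a)$ solve $F(v(a),r(a))=\rho_1$. Then $v(1/2)=h-1$. By implicit differentiation there are constants $c_1,c_2>0$ such that, as long as $v(a)\in[h-3/2,h]$,
\[
\frac{c_1W}{hn}\le-v'(a)\le\frac{c_2W}{hn} .
\]
Let $\tau=3\eps hn/(c_1W)$. This is $O((\eps/W)\ln^2(W/\eps))$, so $\tau\le1/16$. For $|a-1/2|\le4\tau$, the solution $v(a)$ exists and is within $12c_2\eps/c_1<1/2$ of $h-1$. Hence $\rrho$ is a valid price profile for every $\mathcal A$ with density in this range. Two such densities that differ by at least $\tau$ give values that differ by at least $3\eps$.

\paragraph{The reduction.}
Put each member of $\mathcal H$ in $\mathcal A$ independently, with probability $1/2$ under one hypothesis and $1/2+3\tau$ under the other. We have $m\tau^2\ge9h^2n/c_1^2\ge25$, because $n$ is large when $\eps_0$ is small. By Chebyshev's inequality, $a$ is within $\tau$ of its mean with probability at least $0.99$. The two resulting ranges of $a$ are $\tau$ apart, so an estimate of $v(a)$ to within $\eps$ tells them apart.

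Suppose that an algorithm attains precision $\eps$ with probability $2/3$ using at most $Q$ queries, and halt it after $Q$ queries on invalid inputs. It then identifies each hypothesis with probability at least $0.66$. So the distributions of its transcript under the two hypotheses have total variation distance at least $0.32$. Each new member of $\mathcal H$ that it queries reveals an independent coin flip, and the Kullback--Leibler divergence between the two coins is $O(\tau^2)$. The chain rule and Pinsker's inequality show that $Q\tau^2$ is bounded below by a positive constant. Since $h$ and $n$ are $O(\ln(W/\eps))$, this gives $Q\ge c_0(W/\eps)^2/\ln^4(W/\eps)$. \qed

\end{document}
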